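\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\gl{\mathfrak{gl}}
\def\gln{\gl_n}
\def\glm{\gl_m}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\sa{\mathsf a}
\def\sd{\mathsf d}
\def\sS{\mathsf S}
\def\la{\lambda}
\def\bla{\bar\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\diag}{diag}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\title[Elliptic spin chains and toroidal algebras]
{$(\gl_n,\gl_m)$-duality for elliptic spin chains and quantum toroidal algebras}
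\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $(\gln,\glm)$-duals of the closed elliptic spin chains. We prove that the transfer matrices of the quantum toroidal algebra of $\glm$, realized as difference operators in $nm$ variables, are conjugate by an explicit function to the Laurent coefficients of the elliptic $\gln$ transfer matrices on $m$ sites. We deduce that, for generic anisotropy and under a coprimality condition, the Bethe algebra of the Baxter--Belavin chain on $S^{b_1}\C^n\otimes\dots\otimes S^{b_m}\C^n$ is a toroidal Bethe algebra. This covers, for example, the periodic XYZ chain of odd length. We prove the corresponding statement for Felder's dynamical chain, and show that the elliptic Gaudin model is dual to an XXX-type chain of the affine Lie algebra $\widehat{\gl}_m$. This supplies both new dual pairs of the $3\times3$ diagram suggested by Feigin, Rybnikov and Uvarov.
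\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The $(\gln,\glm)$-duality identifies the Bethe algebra of a $\gln$-model on $m$ sites with the Bethe algebra of a $\glm$-model. The positions of the sites on one side become the twist parameters on the other. The rational Gaudin model is dual to itself \cite{MTV}, and so is the XXZ chain \cite{BS}. Feigin, Rybnikov and Uvarov \cite{FRU} proved that the trigonometric Gaudin model is dual to the XXX chain. They also suggested that the square formed by these four models is a part of a $3\times 3$ diagram containing the elliptic models.

To extend the square, one must first find the partner of an elliptic chain. The sites of such a chain are points of an elliptic curve $\C^\times/p^{\Z}$, whereas the twist of a Yangian or quantum affine chain lies in a torus and leaves no room for $p$. We show that the partner is obtained by affinizing $\glm$ once more. The twist then lies in the maximal torus of the affine group, and $p$ is its additional coordinate. The diagram becomes the following table, in which the duality is the transposition.

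\begin{center}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
rational Gaudin & XXX chain & \textbf{affine XXX chain}\\ \hline
trigonometric Gaudin & XXZ chain & \textbf{toroidal XXZ chain}\\ \hline
\textbf{elliptic Gaudin} & \textbf{elliptic (XYZ) chain} & double elliptic model\\ \hline
\end{tabular}
\medskip
\end{center}

We prove the duality for the two pairs printed in bold, for all $n,m\ge2$ and for all higher Hamiltonians.

\subsection{}
Let $\cE$ be the quantum toroidal algebra of $\glm$. Its Bethe algebra \cite{FT,FJM1} is generated by the transfer matrices $T_\mu(u)$, $\mu\in\Z$. These are traces of the universal $R$-matrix over the Fock modules, twisted by parameters $\xi_1,\dots,\xi_m$ and $p$. For every $n$, there is a homomorphism $\rho$ from $\cE$ to difference operators in $nm$ variables. The transfer matrices $B_k$, $k=0,\dots,n$, of the elliptic $\gln$ chain with auxiliary spaces $\Lambda^k\C^n$ can be written as difference operators in the same variables. Our main result, Theorem \ref{main1}, is the identity
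\begin{equation}\label{intro}
G^{-1}\Bigl(\sum_{\mu\in\Z}(-z)^{-\mu}\rho\bigl(T_\mu(u)\bigr)\Bigr)G=\sum_{k=0}^n(-u)^kB_k(z/z_1,\dots,z/z_m).
\end{equation}
Here $G$ is an explicit function, and $z_j$ equals $\xi_j$ up to a factor depending on the weight. The spectral parameter of each side counts the auxiliary spaces of the other, as in \cite{MTV,FRU}. The rank $n$ enters the left side only through the representation. Thus a single commutative algebra governs the elliptic chains of length $m$ in all ranks.

\subsection{}
We then pass to spaces of states. Consider the Baxter--Belavin chain \cite{Bax,Bel} on $S^{b_1}\C^n\otimes\dots\otimes S^{b_m}\C^n$, with the boundary condition twisted by the $d$-th power of the matrix $\diag(e^{2\pi\sqrt{-1}\,l/n})_{l=1}^n$. Put $\ell=b_1+\dots+b_m$ and assume that $\gcd(n,\ell,d)=1$. We construct an $\cE$-module which has the size of a loop module over $S^\ell(\C^n\otimes\C^m)$. Theorem \ref{main2} gives, for arbitrary inhomogeneities and generic anisotropy, an explicit isomorphism of finite-dimensional spaces which identifies the two Bethe algebras. The condition on $\ell$ always holds for $d=1$. For the periodic spin-$\frac12$ XYZ chain, it says that the length is odd.

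Another $\cE$-module, a tensor product of $n$ loop modules over $S^a\C^m$, yields Felder's dynamical chain, see Corollary \ref{felder}. The quasi-classical limit of that chain is the elliptic Gaudin model. In Theorem \ref{main3}, we express its generating operator as the trace of a product of $n$ Lax operators of XXX type over a level one module of $\widehat{\gl}_m$.

Two cases are left open. We do not treat the double elliptic entry of the table. Also, for $\gcd(n,\ell,d)>1$ we obtain an intertwiner from the Baxter--Belavin chain to a toroidal module, but we prove its injectivity only for $n=2$.

\subsection{}
Let us describe the closest earlier work. For $m=1$, the operators $B_k$ are the Ruijsenaars operators \cite{H,FV}. Their relation to the quantum toroidal $\gl_1$ is known, see \cite{FHHSY,KO,Z}. For general $m$, the Fock traces were computed in the shuffle algebra in \cite{FT}, and were identified in \cite{FJM1} with the integrals of motion of \cite{FKSW}. Tsymbaliuk \cite{Ts} described $\rho$ in shuffle terms and applied it to the commuting elements of \cite{FT}, which correspond to $p=0$. Trigonometric transfer matrices were related to line operators of circular quiver theories in \cite{MOY}. The duality of \cite{FJM2} is a different one: it has a toroidal algebra of nonzero level on each side.

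On the level of spectral curves, a link between elliptic models and affine quivers is familiar from gauge theory \cite{NP,NPS,MMZ}. Toledano Laredo and Yang \cite{TY} related the KZB connection to the elliptic Casimir connection by the $(\gln,\glm)$-duality, which concerns the quadratic Hamiltonians. The nine many-body systems parallel to our table, and their opers, are the subject of \cite{K}. For $n=2$, the passage from the eight-vertex model to a face model with finitely many states is due to Niccoli and Terras \cite{NT}. To our knowledge, the equalities of Bethe algebras proved below are new.

\subsection{}
Section \ref{Sec2} introduces the two families of operators, and Section \ref{Sec3} contains the proof of \eqref{intro}. Section \ref{Sec4} treats the Baxter--Belavin and Felder chains. The elliptic Gaudin model is considered in Section \ref{Sec5}.

\section{Preliminaries}\label{Sec2}

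Fix $n,m\ge2$. The index $j$ runs over $\Z/m\Z$. In Sections \ref{Sec2} and \ref{Sec3}, the parameters $q,t$ are algebraically independent. We fix square roots of $q$, $t$ and of all variables.

\subsection{Elliptic difference operators}
Put $(x)_\infty=\prod_{e\ge0}(1-p^ex)$ and $\theta(x)=(x)_\infty(p/x)_\infty$. Then $\theta(px)=\theta(1/x)=-\theta(x)/x$, and
\begin{equation}\label{triple}
(p)_\infty\,\theta(x)=\sum_{\gamma\in\Z}p^{\gamma(\gamma+1)/2}(-x)^{-\gamma}.
\end{equation}
For a sequence $x=(x_1,\dots,x_n)$ and $I\subset\{1,\dots,n\}$, let $x_I$ be the corresponding subsequence. Let $\Pi x$ denote the product of the entries, and put $V(x)=\prod_{i<l}x_l\,\theta(x_i/x_l)$. The function $V$ is antisymmetric.

For $0<|p|<1$ and $\nu\in\C^\times$, let $\Theta_\nu$ be the space of holomorphic functions on $\C^\times$ satisfying $f(px)=(-x)^{-n}\nu^{-1}f(x)$. It has dimension $n$. For any basis $f_1,\dots,f_n$, the determinant $\det(f_l(x_i))$ is a nonzero constant multiple of $\theta(\nu\Pi x)V(x)$, see \cite{RS}. Define the $n\times n$ matrix
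\[
L(\zeta;x,y)_{il}=\frac{\theta(\zeta x_i/y_l)}{\theta(\zeta)}\prod_{l'\ne l}\frac{\theta(x_i/y_{l'})}{\theta(y_l/y_{l'})}.
\]
It is the interpolation matrix: $f(x_i)=\sum_lL(\nu\Pi y;x,y)_{il}f(y_l)$ for $f\in\Theta_\nu$. Consequently,
\begin{equation}\label{compose}
L(\nu\Pi y;x,y)\,L(\nu\Pi y';y,y')=L(\nu\Pi y';x,y'),
\end{equation}
and Cramer's rule gives the minors:
\begin{equation}\label{minor}
\det L(\zeta;x,y)_{IJ}=\frac{\theta(\zeta\,\Pi x_I/\Pi y_J)}{\theta(\zeta)}\,\frac{V(x_I)}{V(y_J)}\prod_{l\notin J}\frac{\prod_{i\in I}\theta(x_i/y_l)}{\prod_{i\in J}\theta(y_i/y_l)}.
\end{equation}

Take $m$ groups of variables $w_j=(w_{1j},\dots,w_{nj})$, and let $\tau_{ij}$ be the shift $w_{ij}\mapsto qw_{ij}$. For $\zeta=(\zeta_1,\dots,\zeta_m)$, put $L_j=L(\zeta_j;tw_{j-1},w_j)$, $Y_j=\diag(\tau_{1j},\dots,\tau_{nj})$, and
\begin{equation}\label{D}
\cD(\zeta,u)=\sum_{k=0}^n(-u)^kB_k(\zeta)=\prod_j\theta(\zeta_j)\ \no{\det(1-uL_1Y_1L_2Y_2\cdots L_mY_m)}.
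\end{equation}
The colons mean that the determinant is expanded as if all symbols commuted, and the shifts are then placed on the right. By the Cauchy--Binet formula,
\begin{equation}\label{B minors}
B_k(\zeta)=\sum_{I}\prod_j\theta(\zeta_j)\det(L_j)_{I_{j-1}I_j}\ \tau_I .
\end{equation}
Here $I=(I_j)_{j}$ runs over collections of $k$-element subsets of $\{1,\dots,n\}$, and $\tau_I=\prod_j\prod_{i\in I_j}\tau_{ij}$. Write $W_j=\Pi w_j$ and $W_{I_j}=\prod_{i\in I_j}w_{ij}$. When \eqref{minor} is substituted, the factors $V$ cancel around the cycle up to a power of $t$, and we get
\begin{equation}\label{B}
B_k(\zeta)=t^{m\binom k2}\sum_I\prod_j\left[\theta\Bigl(\zeta_jt^k\frac{W_{I_{j-1}}}{W_{I_j}}\Bigr)\prod_{i\in I_j}\frac{\prod_{l\notin I_{j+1}}\theta(tw_{ij}/w_{l,j+1})}{\prod_{l\notin I_j}\theta(w_{ij}/w_{lj})}\right]\tau_I .
\end{equation}
In Section \ref{Sec4}, we identify these operators with the transfer matrices of the elliptic chains.

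\subsection{The quantum toroidal algebra}\label{toroidal}
We let each variable carry a color in $\Z/m\Z$. The symbol $[x\equiv y]$ equals $1$ if $x$ and $y$ have the same color, and $[x\to y]$ equals $1$ if their colors are $j$ and $j+1$, respectively. Otherwise these symbols equal $0$. Put
\[
C(x,y)=2[x\equiv y]-[x\to y]-[y\to x],\qquad \langle x\rangle=x^{-1/2}-x^{1/2},
\]
\[
\kappa(x,y)=\frac{\langle tx/y\rangle^{[x\to y]}}{\langle x/y\rangle^{[x\equiv y]}},\qquad
\la(x,y)=\frac1{\kappa(x,y)\,\kappa(y,qx)},\qquad g(x,y)=\frac{\la(x,y)}{\la(y,x)}.
\]
Observe that
\begin{equation}\label{crossing}
\la(x,y)=\la(y,qx).
\end{equation}
Dividing $\la$ by its leading monomial for $|y|\ll|x|$, we obtain
\begin{equation}\label{bla}
\bla(x,y)=\frac{\bigl((1-y/x)(1-y/qx)\bigr)^{[x\equiv y]}}{(1-y/tx)^{[x\to y]}\,(1-ty/qx)^{[y\to x]}},
\end{equation}
the monomial being
\begin{equation}\label{monomial}
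\frac{\la(x,y)}{\bla(x,y)}=\bigl(-q^{1/2}x/y\bigr)^{[x\equiv y]}\bigl(-(y/tx)^{1/2}\bigr)^{[x\to y]}\,(ty/qx)^{[y\to x]/2}.
\end{equation}

The quantum toroidal algebra $\cE$ of $\glm$ with trivial central charge is generated by elements $q^{\pm h_j/2}$ and the coefficients of the series
\[
E_j(x)=\sum_{r\in\Z}E_{j,r}x^{-r},\qquad F_j(x)=\sum_{r\in\Z}F_{j,r}x^{-r},
\]
\[
K_j^\pm(x)=q^{\pm(h_j-h_{j+1})/2}\exp\Bigl(\sum_{r>0}H_{j,\pm r}x^{\mp r}\Bigr).
\]
We omit the index $j$ when it is the color of the argument. The elements $q^{h_j/2}$, $H_{j,r}$ commute. The series $E_j$ and $F_j$ have weights $\alpha_j$ and $-\alpha_j$ with respect to $(h_1,\dots,h_m)$, where $\alpha_j=\epsilon_j-\epsilon_{j+1}\in\Z^m$. With $\delta(x)=\sum_{r\in\Z}x^r$, the other relations are
\begin{gather*}
K^\pm(x)E(y)=g(x,y)E(y)K^\pm(x),\qquad K^\pm(x)F(y)=g(y,x)F(y)K^\pm(x),\\
E(x)E(y)=g(x,y)E(y)E(x),\qquad F(x)F(y)=g(y,x)F(y)F(x),\\
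[F(y),E(x)]=[x\equiv y]\,\delta(x/y)\bigl(K^+(x)-K^-(x)\bigr),
\end{gather*}
where denominators are cleared in the second line, and the Serre-type relations. By the latter we mean the radical of the pairing \eqref{pairing} below. In the notation of \cite{FJM2}, the parameters are $(q_1,q_2,q_3)=(t^{-1},q,t/q)$.

Let $\cE^+$ and $\cE^-$ be the subalgebras generated by the $E_{j,r}$ and the $F_{j,r}$, respectively. We use the coproduct $\Delta E=E\otimes1+K^+\otimes E$, $\Delta F=F\otimes K^-+1\otimes F$, $\Delta K^\pm=K^\pm\otimes K^\pm$, and the following facts about the Hopf pairing of the two Borel subalgebras, see \cite{N1,N2}.

For $f=F_{j_1,r_1}\cdots F_{j_N,r_N}$ and variables $x_i$ of colors $j_i$, put
\begin{equation}\label{symbol}
\hat f=\Sym\frac{x_1^{r_1}\cdots x_N^{r_N}}{\prod_{i<l}\la(x_i,x_l)},
\end{equation}
where $\Sym$ is the sum over color-preserving permutations. This extends to an injective linear map $f\mapsto\hat f$ on $\cE^-$. For any ordering of the variables, the pairing is
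\begin{equation}\label{pairing}
\bigl(E(x_1)\cdots E(x_N)\,\big|\,f\bigr)=\hat f\,\prod_{i<l}\la(x_i,x_l),\qquad |x_1|\gg\dots\gg|x_N|.
\end{equation}
By Negu\c t's theorem, the functions $\hat f$ are exactly the functions
\[
P\,\prod_{i<l}(x_ix_l)^{C(x_i,x_l)/2}\prod_{i\ne l}(x_i-qx_l)^{-[x_i\equiv x_l]},
\]
where $P$ is a color-symmetric Laurent polynomial satisfying the wheel conditions. Each wheel condition requires $P$ to vanish on a locus on which $x_i=qx_l$ for two variables of the same color. So these conditions hold automatically if the denominator divides $P$. In this case we call $\hat f$ \emph{regular}.

The universal $R$-matrix is $\cR=\bar\cR\,\cK$, where $\bar\cR$ is the canonical element of the pairing of $\cE^+$ with $\cE^-$, and
\[
\cK=q^{-\frac12\sum_jh_j\otimes h_j}\exp\Bigl(\sum_{j,\;r>0}H_{j,r}\otimes H^j_{-r}\Bigr).
\]
Here the $H^j_{-r}$ are the linear combinations of $H_{1,-r},\dots,H_{m,-r}$ dual to the $H_{j,r}$ under the pairing $(K^+(x)\,|\,K^-(y))=g(x,y)$. Equivalently,
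\begin{equation}\label{K conj}
\cK\,\bigl(E(x)\otimes1\bigr)\,\cK^{-1}=E(x)\otimes K^-(x).
\end{equation}

\subsection{The toroidal Bethe algebra}
Let $\sa_{j,r}$, $r\ne0$, be oscillators whose only nonzero commutators are given by
\[
\sum_{r>0}[\sa_{j,r},\sa_{j',-r}]\,(y/x)^r=\log\bla(x,y),
\]
where $x,y$ have colors $j,j'$. Put $\cF=\C[\sa_{j,-r}]_{r>0}\otimes\C[\Z^m]$. Let $\cF_\mu$ be the part of $\cF$ corresponding to the basis vectors $e^\gamma\in\C[\Z^m]$ with $\sum_j\gamma_j=\mu$. The grading operator $\sd$ gives $\sa_{j,-r}$ the degree $r$ and $e^\gamma$ the degree $\sum_j\gamma_j(\gamma_j+1)/2$. Set $\sigma=-q^{1/2}/t$. The Borel subalgebra acts on $\cF$ by $h_je^\gamma=\gamma_je^\gamma$, $H_{j,r}=(1-q^r)\sa_{j,r}$ for $r>0$, and
\[
E_j(x)=\exp\Bigl(\sum_{r>0}\sa_{j,-r}x^r\Bigr)\exp\Bigl(\sum_{r>0}\sa_{j,r}x^{-r}\Bigr)\,e^{\alpha_j}\,\sigma^{h_{j+1}}x^{h_j-h_{j+1}+1}.
\]
Up to normalization, the $\cF_\mu$ are the restrictions of the level one vertex representations of \cite{S}. Their central charge does not enter the relations of the Borel subalgebra.

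\begin{lem}\label{fock}
Let $x_i$ have color $j_i$. On $\cF$, we have $E(x_1)\cdots E(x_N)=\prod_{i<l}\la(x_i,x_l)\,\cN(x)$, where
\begin{multline*}
\cN(x)=\exp\Bigl(\sum_{i,\;r>0}\sa_{j_i,-r}x_i^r\Bigr)\exp\Bigl(\sum_{i,\;r>0}\sa_{j_i,r}x_i^{-r}\Bigr)\\
\times\prod_{i<l}\Bigl(\frac{tx_ix_l}q\Bigr)^{C(x_i,x_l)/2}\,e^{\sum_i\alpha_{j_i}}\prod_i\sigma^{h_{j_i+1}}x_i^{h_{j_i}-h_{j_i+1}+1}.
\end{multline*}
Let $v\in\cF$, and let $v^*$ lie in the graded dual of $\cF$. Then the component of $(v^*\otimes1)\bar\cR(v\otimes1)$ with colors $j_1,\dots,j_N$ is the element $f\in\cE^-$ with $\hat f=v^*(\cN(x)v)$. This function is regular.
\end{lem}

\begin{proof}
Moving the annihilation operators to the right produces $\prod_{i<l}\bla(x_i,x_l)$. Moving the lattice translation in $E(y)$ to the left through $E(x)$ produces
\[
(x^2/\sigma)^{[x\equiv y]}(\sigma/x)^{[x\to y]}x^{-[y\to x]}.
\]
By \eqref{monomial}, this equals $(txy/q)^{C(x,y)/2}\la(x,y)/\bla(x,y)$, which proves the first claim. The function $v^*(\cN(x)v)$ is $\prod_{i<l}(x_ix_l)^{C(x_i,x_l)/2}$ times a color-symmetric Laurent polynomial. Hence it is regular and equals $\hat f$ for some $f\in\cE^-$. By \eqref{pairing}, we have $(e\,|\,f)=v^*(ev)$ for all $e\in\cE^+$ with the given colors. This is the defining property of the matrix coefficient of the canonical element.
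\end{proof}

Let $\bar\cR_k$ be the component of $\bar\cR$ with $k$ generators of each color. The remaining components change $\gamma$ and do not contribute to traces. For $\xi\in(\C^\times)^m$, the transfer matrices are
\begin{equation}\label{T}
T_\mu(u)=\sum_{k\ge0}T_{\mu,k}\,u^k,\qquad T_{\mu,k}=u_\mu^k\,\Tr_{\cF_\mu}\Bigl(p^{\sd}\prod_j\xi_j^{h_j}\cdot\bar\cR_k\,\cK\Bigr)\in\cE[[p]].
\end{equation}
The twist and the trace refer to the first tensor factor. The spectral parameter $u$ comes from the automorphism $E_0\mapsto uE_0$, $F_0\mapsto u^{-1}F_0$, and we normalize it by the constants
\[
u_\mu=-(t^n/q)^{m/2}\,(-q^{1/2})^{-\mu}.
\]
The elements $T_{\mu,k}$ commute, and they generate the \emph{toroidal Bethe algebra} \cite{FT,FJM1}. The factor of the universal $R$-matrix involving the central charge of $\cF$ would multiply all of them by the same power of the grading operator, and we omit it.

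\section{The duality on the level of difference operators}\label{Sec3}

\subsection{The GKLO homomorphism}
Let $w$ be the set of all variables $w_{ij}$, where $w_{ij}$ has color $j$. Write $\tau_y$ for the shift of $y\in w$. The following formulas define a homomorphism $\rho$ from $\cE$ to difference operators. It is the toroidal version \cite{Ts} of the homomorphism of \cite{GKLO}.
\begin{equation}\label{rho}
\begin{gathered}
F_j(x)\mapsto\sum_{y\in w_j}\delta(x/y)\prod_{y'\in w\setminus\{y\}}\kappa(y,y')\ \tau_y,\\
E_j(x)\mapsto\frac1{\langle q\rangle}\sum_{y\in w_j}\delta(qx/y)\prod_{y'\in w\setminus\{y\}}\kappa(y',y)\ \tau_y^{-1},\\
K^\pm(x)\mapsto\prod_{y\in w}\la(x,y)^{-1},\qquad q^{h_j/2}\mapsto\Bigl(\frac{W_j}{t^nW_{j-1}}\Bigr)^{1/2}.
\end{gathered}
\end{equation}
All coefficients are rational functions of $w$ and of the images of $q^{h_j/2}$. We denote these images by $q^{h_j/2}$ as well.

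For a subset $I\subset w$, put $\kappa_I=\prod_{x\in I,\,y\notin I}\kappa(x,y)$ and $\tau_I=\prod_{y\in I}\tau_y$. The next lemma is a special case of the shuffle description of $\rho$ in \cite{Ts}. We prove it in our normalization.

\begin{lem}\label{gklo}
If $\hat f$ is regular, then $\rho(f)=\sum_I\hat f(I)\,\kappa_I\,\tau_I$, where $I$ runs over the subsets of $w$ having as many elements of each color as $\hat f$ has arguments.
\end{lem}

\begin{proof}
We have $\rho(F_{j,r})=\sum_{y\in w_j}y^r\phi_y$, where $\phi_y=\kappa_{\{y\}}\tau_y$. For distinct $y_1,\dots,y_N$ forming a set $I$, the definition of $\la$ gives
\begin{equation}\label{distinct}
\phi_{y_1}\cdots\phi_{y_N}=\prod_{i<l}\la(y_i,y_l)^{-1}\,\kappa_I\,\tau_I.
\end{equation}
By \eqref{symbol}, the coefficient of $\tau_I$ in $\rho(f)$ is therefore $\hat f(I)\kappa_I$.

It remains to consider a shift $\prod_y\tau_y^{d_y}$ in which some $d_y\ge2$. Let $\mathcal X$ be the union of the strings $y,qy,\dots,q^{d_y-1}y$. Suppose first that $f=F_{j_1,r_1}\cdots F_{j_N,r_N}$. The terms of $\rho(f)$ with this shift correspond to the orderings $x_1,\dots,x_N$ of $\mathcal X$ in which $x_i$ has color $j_i$ and each string appears in its natural order. By \eqref{distinct}, the operator $\la(y,y')\phi_y\phi_{y'}$ is symmetric in $y\ne y'$. So the coefficient of such a term is
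\begin{equation}\label{term}
x_1^{r_1}\cdots x_N^{r_N}\,{\prod_{i<l}}'\la(x_i,x_l)^{-1}
\end{equation}
times a function which depends only on $\mathcal X$. The prime omits the pairs lying in one string.

Now assign the arguments of $\hat f$ to the points of $\mathcal X$. Multiply $\hat f$ by $x'-qx$ for every pair of arguments $x,x'$ assigned to consecutive points of a string, and then specialize to $\mathcal X$. A summand of \eqref{symbol} survives precisely when each string appears in its natural order. It then gives \eqref{term} times a nonzero function which depends only on $\mathcal X$. Hence the coefficient of our shift is a multiple of this specialization, with a factor independent of $f$. By linearity, this holds for all $f$. For regular $\hat f$, the specialization is zero.
\end{proof}

\subsection{The duality}
Define
\begin{equation}\label{G}
G=\prod_{x\ne y\in w}G(x,y),\qquad
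G(x,y)=\exp\sum_{r>0}\frac{[x\equiv y]-t^{-r}[x\to y]}{r(1-p^r)(1-q^r)}\Bigl(\frac{pqy}x\Bigr)^r .
\end{equation}
This is an invertible power series in $p$ whose coefficients are Laurent polynomials in $w$, symmetric in each group $w_j$.

\begin{thm}\label{main1}
Put $\zeta_j=z\,q^{h_j/2}/\xi_j$. Then, as power series in $p$,
\begin{equation}\label{mainrelation}
G^{-1}\Bigl(\sum_{\mu\in\Z}(-z)^{-\mu}\rho\bigl(T_\mu(u)\bigr)\Bigr)G=\cD(\zeta,u).
\end{equation}
In particular, each $\rho(T_\mu(u))$ is a polynomial in $u$ of degree at most $n$, and conjugation by $G$ takes the image of the toroidal Bethe algebra onto the algebra generated by the Laurent coefficients in $z$ of $B_0(\zeta),\dots,B_n(\zeta)$.
\end{thm}

The functions $q^{h_j/2}$ commute with all shifts occurring in \eqref{B}, so the substitution for $\zeta_j$ is unambiguous.

\begin{proof}
Let $\cK(w)$ be the operator on $\cF$ obtained from $\cK$ by applying $\rho$ to the second factor. By Lemmas \ref{fock} and \ref{gklo}, the image of $\bar\cR_k\cK$ is
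\begin{equation}\label{Lop}
\sum_I\kappa_I\,\cN(I)\,\cK(q^Iw)\,\tau_I .
\end{equation}
Here $I\subset w$ has $k$ elements of each color, and $q^Iw$ is $w$ with the elements of $I$ multiplied by $q$. We identify $I$ with a collection $(I_j)$ as in \eqref{B}. Fix $I$. The twisted trace of $\cN(I)\cK(q^Iw)$ is the product of a sum over the lattice and a trace over the oscillators. We compute them in turn.

\smallskip
\emph{The lattice.} For $x\in I$, we have $\sum_{y\in I\setminus\{x\}}C(x,y)=-2$. So the product over pairs in $\cN(I)$ equals $(q/t)^{mk/2}\prod_{x\in I}x^{-1}$, and the lattice part of $\cN(I)\cK(q^Iw)$ multiplies $e^\gamma$ by
\[
(q/t)^{mk/2}\prod_j\bigl(\sigma^kq^{-h_j/2}\,W_{I_j}/W_{I_{j-1}}\bigr)^{\gamma_j}.
\]
Multiply this by $(-z)^{-\mu}u_\mu^k\prod_jp^{\gamma_j(\gamma_j+1)/2}\xi_j^{\gamma_j}$, where $\mu=\sum_j\gamma_j$, and sum over $\gamma\in\Z^m$. Since $\sigma^\mu u_\mu=-(t^n/q)^{m/2}t^{-\mu}$, formula \eqref{triple} gives
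\begin{equation}\label{lattice}
(-1)^k\,t^{mk(n-1)/2}\,(p)_\infty^m\prod_j\theta\bigl(\zeta_jt^kW_{I_{j-1}}/W_{I_j}\bigr).
\end{equation}

\smallskip
\emph{The oscillators.} If $A_-$ and $A_+$ are linear in the creation and annihilation operators, respectively, then
\[
\Tr\bigl(p^{\sd}e^{A_-}e^{A_+}\bigr)=(p)_\infty^{-m}\prod_{e\ge1}\exp\,[A_+,\,p^{e\sd}A_-p^{-e\sd}].
\]
In our case, $A_-$ is the sum of the creation exponents of $E(x)$, $x\in I$, and conjugation by $p^{e\sd}$ replaces $x$ with $p^ex$. The annihilation part of $\cN(I)$ contributes $\prod_{y\in I}\bla(y,p^ex)$. The operator $\cK(w)$ contains no creation operators. By \eqref{K conj}, \eqref{rho} and \eqref{crossing}, conjugation by its oscillator part multiplies $E(x)$ by $\prod_{y\in w}\bla(y,qx)^{-1}$. Therefore $\cK(q^Iw)$ contributes
\[
\prod_{y\in I}\bla(qy,qp^ex)^{-1}\prod_{y\notin I}\bla(y,qp^ex)^{-1}.
\]
The factors with $y\in I$ cancel, because $\bla$ depends only on the ratio of its arguments. By \eqref{bla}, the trace over the oscillators equals
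\begin{equation}\label{osc}
(p)_\infty^{-m}\prod_{x\in I,\,y\notin I}A(x,y)\,A'(y,qx),
\end{equation}
where
\[
A(x,y)=\frac{(ptx/y)_\infty^{[x\to y]}}{(px/y)_\infty^{[x\equiv y]}},\qquad
A'(x,y)=\frac{(py/tx)_\infty^{[x\to y]}}{(py/x)_\infty^{[x\equiv y]}}.
\]

\smallskip
\emph{The conjugation.} Taking logarithms, we see that $G(qx,y)=A'(x,y)G(x,y)$. Since $G(qy,qx)=G(y,x)$, this also gives $G(y,qx)=G(y,x)/A'(y,qx)$. Hence
\[
G^{-1}\tau_I\,G=\prod_{x\in I,\,y\notin I}\frac{A'(x,y)}{A'(y,qx)}\ \tau_I .
\]
So the conjugation replaces $A'(y,qx)$ with $A'(x,y)$ in \eqref{osc}. Next,
\[
\kappa(x,y)A(x,y)A'(x,y)=\frac{\bigl((tx/y)^{-1/2}\,\theta(tx/y)\bigr)^{[x\to y]}}{\bigl((x/y)^{-1/2}\,\theta(x/y)\bigr)^{[x\equiv y]}}.
\]
Take the product over $x\in I$, $y\notin I$. The theta functions give the quotient in \eqref{B}. The monomials give $t^{-mk(n-k)/2}$, because $I$ has the same number of elements of each color. Multiplying by \eqref{lattice}, we see that the powers of $(p)_\infty$ cancel and that the total power of $t$ is $m\binom k2$. Thus the coefficient of $u^k\tau_I$ on the left side of \eqref{mainrelation} is $(-1)^k$ times the coefficient of $\tau_I$ in \eqref{B}.
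\end{proof}

\section{The duality on the level of spaces of states}\label{Sec4}

In this section, $p$ and $s$ are multiplicatively independent complex numbers with $0<|p|,|s|<1$. Fix $b\in\Z_{\ge0}^m$ with $\ell=\sum_jb_j>0$, an integer $d$, and $z_1,\dots,z_m\in\C^\times$. Define $q$ and $c$, and choose $t$, by
\begin{equation}\label{parameters}
q=s^n,\qquad c=e^{2\pi\sqrt{-1}\,d/n}s^\ell,\qquad t^m=c^{-1}.
\end{equation}
Then $c^n=q^\ell$. None of $q$, $t$, $t/q$ is a root of unity, so the pairing of the elements $H_{j,\pm r}$ is nondegenerate and \eqref{Lop} can be specialized. We define $\rho(T_\mu(u))$ by this specialization. Theorem \ref{main1} remains valid.

\subsection{The Bethe algebra of the Baxter--Belavin chain}
We regard tensor products of the spaces $\Theta_\nu$ as spaces of functions of several variables. Define $\check R:\Theta_\nu\otimes\Theta_{\nu'}\to\Theta_{q\nu'}\otimes\Theta_{\nu/q}$ by
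\begin{equation}\label{R}
(\check Rf)(x,y)=\frac{\theta(1/q)\,\theta(\zeta x/y)}{\theta(\zeta)\,\theta(x/y)}\,f(x,y)+\frac{\theta(y/qx)}{\theta(y/x)}\,f(y,x),\qquad\zeta=q\nu'/\nu .
\end{equation}
This operator satisfies the Yang--Baxter equation $\check R_1\check R_2\check R_1=\check R_2\check R_1\check R_2$, see \cite{SU}. After the second variable is rescaled by $s$ in the source and the target, it becomes the Baxter--Belavin $R$-matrix with spectral parameter $\zeta$, up to a scalar factor \cite{FP}.

We recall the fusion procedure. For $\nu=\nu'$, formula \eqref{R} reads
\[
(\check Rf)(x,y)=\frac{\theta(qx/y)}{q\,\theta(x/y)}\bigl(f(y,x)-f(x,y)\bigr),
\]
so the kernel consists of the symmetric functions. Consider the product of operators $\check R$ moving a block $\Theta_\nu^{\otimes k}$ past a block $\Theta_{\nu'}^{\otimes N}$. By the Yang--Baxter equation, it preserves symmetry in any two adjacent variables of either block. It therefore induces a map
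\begin{equation}\label{fused}
\Lambda^k\Theta_\nu\otimes S^N\Theta_{\nu'}\to S^N\Theta_{q^k\nu'}\otimes\Lambda^k\Theta_{q^{-N}\nu},
\end{equation}
where $S^N$ is a subspace and $\Lambda^k$ is a quotient of the tensor power. By the value of an element of $\Lambda^k\Theta_\nu$ at a sequence of $k$ points, we mean the alternating sum of the values of a representative.

The space of states of the chain is
\[
\cH=S^{b_1}\Theta_{\nu_1}\otimes\dots\otimes S^{b_m}\Theta_{\nu_m}\cong S^{b_1}\C^n\otimes\dots\otimes S^{b_m}\C^n,\qquad\nu_j=q^{-b_1-\dots-b_j}/z_j .
\]
Move the auxiliary space $\Lambda^k\Theta_{1/z}$ through all sites by means of \eqref{fused}. Then substitute $y\mapsto s^{-k}y$ in the variables of the sites and $x\mapsto cx$ in the auxiliary variables. The result is a map $\Lambda^k\Theta_{1/z}\otimes\cH\to\cH\otimes\Lambda^k\Theta_{1/z}$. Let $B_k^{XYZ}(z)$ be its trace over the auxiliary space, multiplied by $\prod_j\theta(z/z_j)$.

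The powers of $s$ in these substitutions collect the rescalings that relate \eqref{R} to the Baxter--Belavin matrix. The root of unity in $c$ is the diagonal twist of the boundary condition. Thus the $B_k^{XYZ}(z)$ are the fused transfer matrices of the Baxter--Belavin chain with inhomogeneities $z_j$, and they generate its Bethe algebra. The chain is periodic for $d=0$. For $n=2$, $d=0$ and $b_j=z_j=1$, the operator $B_1^{XYZ}(z)$ is the transfer matrix of the homogeneous eight-vertex model.

\subsection{Toroidal modules of paths}
Let $x,x'\in(\C^\times)^n$ satisfy $x_i'=q^{k_i}x_i$ with $k_i\in\Z_{\ge0}$. We call $(x,x')$ a \emph{step} of length $\sum_ik_i$, and denote by $[x,x']$ the collection of the numbers $q^ex_i$, $0\le e<k_i$, $i=1,\dots,n$.

A \emph{path} of type $b$ is a sequence $x^{(0)},\dots,x^{(m)}$ in which $(x^{(j-1)},x^{(j)})$ is a step of length $b_j$. We write $x_i^{(j)}=q^{k_{ij}}x_i^{(j-1)}$. The path is \emph{closed} if $x^{(m)}$ is a permutation of $cx^{(0)}$. It is \emph{nonsingular} if $x_i^{(0)}/x_l^{(0)}\notin p^\Z q^\Z$ for $i\ne l$. Let $\cP_b$ be the set of closed nonsingular paths of type $b$, taken up to relabeling of the index $i$. Let $\cP$ be the union of the sets $\cP_b$ over all $b$ with sum $\ell$.

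Put $w_{ij}=t^jx_i^{(j)}$. By \eqref{parameters}, a path is closed exactly when $w_m$ is a permutation of $w_0$. On $\cP_b$, we have $q^{h_j}=q^{b_j}$, and we take $q^{h_j/2}=q^{b_j/2}$.

\begin{lem}\label{module}
Formulas \eqref{rho} make the space $\Fun(\cP)$ of functions on $\cP$ an $\cE$-module, in which $\Fun(\cP_b)$ is the subspace of weight $b$. The operators $B_k(\zeta)$ act on $\Fun(\cP_b)$, and $G$ is finite and nonzero on $\cP$.
\end{lem}

\begin{proof}
The operators \eqref{rho} and \eqref{B} are symmetric in each group $w_j$. Their coefficients are regular at all $q$-shifts of nonsingular paths. The shift $\tau_{ij}$ raises $k_{ij}$ by one and lowers the exponent of the next step by one. If the latter exponent is zero, then $w_{j+1}$ contains $tw_{ij}$, so the coefficient of $\tau_{ij}$ in $\rho(F_j)$ vanishes. Likewise, the coefficient of $\tau_{ij}^{-1}$ in $\rho(E_j)$ vanishes if $k_{ij}=0$, and the coefficient of $\tau_I$ in \eqref{B} vanishes if $\tau_I$ would make an exponent negative. So all these operators act on functions on $\cP$, and the relations between them persist.

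Since $|q|<1$, the function $G$ is a quotient of convergent products of factors $1-p^eq^{e'}x_i^{(0)}/x_l^{(0)}$ with $e\ge1$ and $e'\in\Z$. Such a factor is nonzero by nonsingularity if $i\ne l$, and by the independence of $p$ and $s$ if $i=l$.
\end{proof}

By Theorem \ref{main1} and this proof, the coefficients of $\rho(T_{\mu,k})$ at any path converge for small $p$. They continue meromorphically to the unit disc and are regular at our value of $p$. In this sense the toroidal Bethe algebra acts on $\Fun(\cP_b)$.

\subsection{The intertwining map}
Define $\Psi:\cH\to\Fun(\cP_b)$ by
\[
(\Psi f)(x^{(0)},\dots,x^{(m)})=f\bigl([x^{(0)},x^{(1)}];\dots;[x^{(m-1)},x^{(m)}]\bigr).
\]
Let $\sS$ be the operator on $\Fun(\cP_b)$ which multiplies all arguments by $s$. It commutes with $G$, $B_k(\zeta)$ and $\rho(T_{\mu,k})$, because their coefficients are homogeneous of degree zero.

\begin{prop}\label{intertwiner}
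We have $\Psi B_k^{XYZ}(z)=\sS^{-k}B_k(z/z_1,\dots,z/z_m)\,\Psi$.
\end{prop}

The proof uses a fused form of the vertex-face correspondence of \cite{JMO}. Put
\[
\tilde L(\zeta;x,x')=Q(x)^{-1}L(\zeta;x,x')\,Q(x'),\qquad Q(x)=\diag\Bigl(\prod_{l\ne i}\theta(x_i/x_l)\Bigr)_{i=1}^n,
\]
and let $q^Ix$ be $x$ with the entries $x_i$, $i\in I$, multiplied by $q$.

\begin{lem}\label{vertexface}
Let $f'$ be the image of $f$ under \eqref{fused}. Let $(x,x')$ be a step of length $N$ such that $x_i/x_l\notin p^\Z q^\Z$ for $i\ne l$. Then, for $|J|=k$,
\begin{equation}\label{vf}
f'\bigl([x,x'];\,x'_J\bigr)=\sum_{|I|=k}\det\tilde L(q^N\nu'/\nu;x,x')_{IJ}\ f\bigl(x_I;\,[q^Ix,q^Jx']\bigr).
\end{equation}
The minor vanishes whenever $(q^Ix,q^Jx')$ is not a step.
\end{lem}

\begin{proof}
If $x_i'=x_i$, then the $i$-th row of $\tilde L$ vanishes off the diagonal. This proves the last claim. In \eqref{vf}, we may assume by continuity that $x$ is generic.

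Let $N=1$ and $x'=q^{\{r\}}x$. Put $\zeta=q\nu'/\nu$. The nonzero entries of $\tilde L$ are, for $i\ne r$,
\begin{equation}\label{weights}
\tilde L_{ii}=\frac{\theta(x_i/qx_r)}{\theta(x_i/x_r)},\qquad
\tilde L_{ri}=\frac{\theta(1/q)\,\theta(\zeta x_r/x_i)}{\theta(\zeta)\,\theta(x_r/x_i)},\qquad
\tilde L_{rr}=\frac{\theta(\zeta/q)}{\theta(\zeta)}.
\end{equation}
For $k=1$, formula \eqref{vf} is \eqref{R} evaluated at $(x_r,x_i)$ and at $(x_r,qx_r)$.

For general $k$, attach a point to each word of length $k+1$ in the letters $1,\dots,n$, by replacing the successive occurrences of $i$ with $x_i,qx_i,q^2x_i,\dots$. By repeated interpolation, evaluation at these points identifies a tensor product of $k+1$ spaces $\Theta$ with the space of functions on words. An operator $\check R$ either keeps two adjacent letters or exchanges them, with the weights \eqref{weights} taken at $x$ shifted by the preceding letters.

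The space $\Lambda^k\Theta_\nu\otimes\Theta_{\nu'}$ has a basis formed by the classes of the delta functions of words $i_1\dots i_kr'$, with one ordering $i_1,\dots,i_k$ of each $k$-element subset $I$. We choose $i_k=r$ if $r\in I$, and check \eqref{vf} for such a delta function $f$. We need the values of $f'=\check R_1\cdots\check R_kf$ at the words consisting of $r$ followed by $k$ distinct letters.

Suppose that $r\notin I$. Both sides vanish unless $r'=r$ and $J=I$. In that case, the letter $r$ must be exchanged with each of $i_k,\dots,i_1$. The total weight is $\prod_{i\in I}\tilde L_{ii}=\det\tilde L_{II}$.

Suppose that $r\in I$. Both sides vanish unless $J=\{i_1,\dots,i_{k-1},r'\}$. The operator $\check R_k$ must leave $r$ in position $k$, which has the weight $\tilde L_{rr'}$. After that, $r$ must be exchanged with $i_{k-1},\dots,i_1$. The total weight is $\tilde L_{rr'}\prod_{i\in I\setminus\{r\}}\tilde L_{ii}$. This is $\det\tilde L_{IJ}$ for the indicated orderings of $I$ and $J$.

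In both cases we used two properties of the weights. The weight of an exchange does not depend on the spectral parameter. The weight of a pair of letters is unaffected by preceding letters different from both. This proves the lemma for $N=1$.

For general $N$, divide the step into $N$ steps of length one and apply the previous case $N$ times. Since $f$ is symmetric in its last $N$ variables, the resulting values of $f$ do not depend on the intermediate subsets. By the Cauchy--Binet formula, the sum over these subsets is a minor of the product of $N$ matrices $\tilde L$. The $e$-th matrix has the spectral parameter $q^e\nu'/\nu$, and the product of the entries of its last argument is $q^e\Pi x$. By \eqref{compose}, the product of the matrices is $\tilde L(q^N\nu'/\nu;x,x')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{intertwiner}]
Fix a path in $\cP_b$, and let $z$ be generic. The evaluations at $x_I^{(0)}$, $|I|=k$, form a basis of the dual of $\Lambda^k\Theta_{1/z}$. Let $\omega_I$ be the dual basis, and let $f'_I$ be the result of moving $\omega_I$ through $f\in\cH$. By the definition of the transfer matrix, the value of $\sS^k\Psi B_k^{XYZ}(z)f$ at our path is
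\[
\prod_j\theta(z/z_j)\sum_If'_I\bigl([x^{(0)},x^{(1)}];\dots;[x^{(m-1)},x^{(m)}];\,cx_I^{(0)}\bigr).
\]
Since the path is closed, $cx_I^{(0)}$ consists of entries of $x^{(m)}$. So Lemma \ref{vertexface} applies at the sites $m,m-1,\dots,1$ in turn. By the choice of $\nu_j$, the spectral parameter at the site $j$ is $z/z_j$. The matrices $Q$ cancel around the cycle, because $Q(cx^{(0)})=Q(x^{(0)})$. Finally, $L(\zeta_j;x^{(j-1)},x^{(j)})=L(\zeta_j;tw_{j-1},w_j)$. We obtain the operator \eqref{B minors} applied to $\Psi f$.
\end{proof}

\subsection{The duality for the Baxter--Belavin chain}
Fix $X\in\C^\times$ such that $X/z_j\notin p^\Z$ for all $j$. Let $\cP_b^X$ be the set of paths in $\cP_b$ with $\Pi x^{(0)}=X$. The operators $\sS^{-k}\rho(T_{\mu,k})$ commute with multiplication by $\Pi x^{(0)}$, so they act on $\Fun(\cP_b^X)$. Put
\[
\overline T_\mu(u)=\sum_k\sS^{-k}\rho(T_{\mu,k})\,u^k,\qquad\text{with the twist }\ \xi_j=q^{b_j/2}z_j .
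\]
On an eigenspace of $\sS$, this differs from $\rho(T_\mu(u))$ only by a rescaling of $u$.

\begin{thm}\label{main2}
Suppose that $\gcd(n,\ell,d)=1$. Then $\cP_b^X$ has $\dim\cH$ elements. Fix $p,z_1,\dots,z_m$ and $X$. For all $s$ outside a countable set, the map $G\Psi:\cH\to\Fun(\cP_b^X)$ is an isomorphism, and
\begin{equation}\label{XYZ duality}
(G\Psi)^{-1}\Bigl(\sum_{\mu\in\Z}(-z)^{-\mu}\,\overline T_\mu(u)\Bigr)G\Psi=\sum_{k=0}^n(-u)^kB_k^{XYZ}(z).
\end{equation}
In particular, $G\Psi$ identifies the Bethe algebra of the Baxter--Belavin chain with the algebra generated by the toroidal transfer matrices $\overline T_\mu(u)$.
\end{thm}

\begin{proof}
Since $p$ and $s$ are independent, we have $c^e\in p^\Z q^\Z$ if and only if $c^e\in q^\Z$, and this happens if and only if $n$ divides both $e\ell$ and $ed$. So $c$ has order $n$ modulo either group. For a closed path, multiplication by $c$ permutes the classes of the numbers $x_i^{(0)}$ modulo $q^\Z$. These classes therefore form one orbit, and the path is automatically nonsingular. It has exactly $n$ labelings with
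\[
x_i^{(m)}=c\,x_{i+1}^{(0)},\qquad i\in\Z/n\Z .
\]
A path labeled in this way is determined by $x_1^{(0)}$ and the matrix $K=(k_{ij})$. Since $c^n=q^\ell$, the number $x_1^{(0)}$ is arbitrary, and $K$ is any nonnegative integer matrix with column sums $b_j$. For each $K$, the equation $\Pi x^{(0)}=X$ has $n$ solutions $x_1^{(0)}$, which differ by $n$-th roots of unity. Hence $|\cP_b^X|$ is the number of matrices $K$, which is $\dim\cH$.

By Theorem \ref{main1}, Lemma \ref{module} and Proposition \ref{intertwiner}, it remains to show that $\Psi:\cH\to\Fun(\cP_b^X)$ is invertible. The labeled paths just described, and the cyclic relabeling, make sense for all $\log s\in\C$ and depend holomorphically on it. Choose one labeled path in each orbit, and choose bases of the spaces $\Theta_{\nu_j}$ depending holomorphically on $\log s$. Then $\det\Psi$ is an entire function of $\log s$. It suffices to find one point where it is nonzero.

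Since $\gcd(n,\ell,d)=1$, there is an integer $e$ such that $d+e\ell$ is coprime to $n$. Take $s=\exp(2\pi\sqrt{-1}\,e/n)$. Then $q=1$, and $c$ is a primitive $n$-th root of unity. All $x^{(j)}$ coincide, and their entries are the $n$ solutions $y_1,\dots,y_n$ of the equation $y^n=(-1)^{n-1}X$. Each orbit contains exactly one labeled path with $x_1^{(0)}=y_1$. Therefore $\Psi$ is the tensor product over $j$ of the $b_j$-th symmetric powers of the maps
\[
\Theta_{1/z_j}\to\C^n,\qquad f\mapsto\bigl(f(y_1),\dots,f(y_n)\bigr).
\]
The determinant of the $j$-th map is a nonzero multiple of $\theta(X/z_j)V(y)\ne0$. So $\det\Psi\ne0$ at this point.
\end{proof}

\begin{rem}
For $n=2$, the theorem excludes only the periodic chain with even $\ell=2a$. In this case, the map $G\Psi:\cH\to\Fun(\cP_b)$ is injective for generic $s$, provided that the $z_j$ are generic or all equal. So this chain is the restriction of the toroidal one to an invariant subspace. To see this, take $s=1$ and $z_1=\dots=z_m$. Then $\Psi f$ records the component of $f$ of weight $(a,a)$ with respect to the basis of $\Theta_{1/z_1}^*$ given by the evaluations at $x_1^{(0)},x_2^{(0)}$. Up to scaling of their vectors, such bases are dense among all bases. Every irreducible $GL_2$-constituent of $\cH$ has the weight $(a,a)$, so $\Psi f=0$ implies $f=0$. Thus evaluation at finitely many paths is injective, and it remains so under a generic deformation.
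\end{rem}

\subsection{The duality for Felder's chain}\label{4.5}
Now let $\ell=na$ and $d=0$, so that $c=q^a$. A nonsingular path is closed if and only if all row sums of $K=(k_{ij})$ equal $a$. We keep the labels $i$ and put $x=x^{(0)}$. Write $S(\C^n\otimes\C^m)=\C[y_{ij}]$, and identify a function $F(x,K)$ with
\begin{equation}\label{identification}
\sum_KF(x,K)\prod_{i,j}\frac{y_{ij}^{k_{ij}}}{k_{ij}!}.
\end{equation}
Functions on labeled paths of type $b$ then become functions of $x$ with values in
\[
S[a,b]=\bigl(S^{b_1}\C^n\otimes\dots\otimes S^{b_m}\C^n\bigr)[a,\dots,a]=\bigl((S^a\C^m)^{\otimes n}\bigr)[b],
\]
where the brackets on the right denote weight subspaces.

The functions \eqref{weights} are the weights of the $A_{n-1}^{(1)}$ face model \cite{JMO}, that is, the entries of Felder's dynamical $R$-matrix. Lemma \ref{vertexface} computes their fusion. Therefore \eqref{B minors} is the transfer matrix of Felder's elliptic quantum group with auxiliary space $\Lambda^k\C^n$ and sites $S^{b_j}\C^n$, acting on functions with values in the zero weight space, as in \cite{FV}.

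On the toroidal side, each row of $w$ carries a loop module over $S^a\C^m$, given by \eqref{rho} with $n=1$. The whole module is the tensor product of these $n$ modules, up to conjugation by a function. Indeed, the iterated coproduct gives the operators \eqref{rho} after conjugation by $\prod G'(y,y')$, where $G'$ is a function of $y/y'$ with $G'(qy,y')=\kappa(y,y')G'(y,y')$, and $y$ lies in a later row than $y'$. So Theorem \ref{main1} yields the duality in its customary form, with $m$ sites on one side and $n$ on the other.

\begin{cor}\label{felder}
Let $t^m=q^{-a}$ and $\xi_j=q^{b_j/2}z_j$. On functions of $x$ with values in $S[a,b]$, conjugation by $G$ identifies the Bethe algebra of the toroidal $\glm$ chain with $n$ sites and twist $(\xi,p)$ with the Bethe algebra of Felder's $\gln$ chain with $m$ sites at the points $z_j$ of the curve $\C^\times/p^\Z$. The generators correspond by \eqref{mainrelation}.
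\end{cor}

\section{Degeneration to the duality between the elliptic Gaudin model and the affine XXX chain}\label{Sec5}

We stay in the setting of Section \ref{4.5}. Put $\zeta_j=z/z_j$, $D_i=x_i\partial/\partial x_i$ and $\partial_{ij}=\partial/\partial y_{ij}$.

\subsection{The Bethe algebra of the elliptic Gaudin model}
Let $\eta(x)=x\theta'(x)/\theta(x)$ and $\eta_i=\sum_{l\ne i}\eta(x_i/x_l)$. Since $\eta(x)+\eta(1/x)=1$, we have $\eta_i=D_i\log V(x)$. Put
\[
\Phi_{il}(\zeta)=\frac{(p)_\infty^2\,\theta(\zeta x_i/x_l)}{\theta(\zeta)\,\theta(x_i/x_l)}\quad(i\ne l),\qquad\Phi_{ii}(\zeta)=-\eta(\zeta).
\]
The Lax matrix of the elliptic Gaudin model is
\[
M_{il}(z)=\delta_{il}(D_i-a\eta_i)+\sum_{j}\Phi_{il}(\zeta_j)\,y_{ij}\partial_{lj}.
\]
Here the operators $y_{ij}\partial_{lj}$ give the action of $\gln$ at the site $j$. Define
\[
\mathfrak D(z,u)=\prod_j\theta(\zeta_j)\ \no{\det\bigl(u+M(z)\bigr)},
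\]
where all derivatives are placed on the right. The higher Hamiltonians of the elliptic Gaudin model are obtained as the quasi-classical limit of the fused transfer matrices of Felder's chain, see \cite{RST}. The next proposition shows that $\mathfrak D$ is this limit. In particular, the coefficients of $\mathfrak D$ commute, and they generate the Bethe algebra of the model.

\begin{prop}\label{limit}
For $q=e^\hbar$, we have $\cD(\zeta,e^{\hbar u})=(-\hbar)^n\,\mathfrak D(z,u)+O(\hbar^{n+1})$.
\end{prop}

\begin{proof}
Let $P_{ij}$ be the shift $k_{ij}\mapsto k_{ij}+1$, and put $P_j=\diag(P_{1j},\dots,P_{nj})$, $D=\diag(D_1,\dots,D_n)$. Then $Y_j=P_jP_{j+1}^{-1}$ for $1\le j<m$, and $Y_m=P_mP_1^{-1}e^{\hbar D}$. All symbols inside the colons in \eqref{D} commute. So we may conjugate by $P_1$, and replace $L_1Y_1\cdots L_mY_m$ with
\[
(P_1^{-1}L_1P_1)\cdots(P_m^{-1}L_mP_m)\,e^{\hbar D}.
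\]
Recall that $L_j=L(\zeta_j;x^{(j-1)},x^{(j)})$. Since $\theta(q^{-k})=\hbar k\,(p)_\infty^2+O(\hbar^2)$, we have
\[
\bigl(Q(x)^{-1}L_j\,Q(x)\bigr)_{il}=\delta_{il}+\hbar\,k_{ij}\bigl(\Phi_{il}(\zeta_j)-\delta_{il}\eta_i\bigr)+O(\hbar^2).
\]
Using $\sum_jk_{ij}=a$, we see that the leading term of the determinant in \eqref{D} is
\[
(-\hbar)^n\det\Bigl(\delta_{il}(u+D_i-a\eta_i)+\sum_j\Phi_{il}(\zeta_j)\,k_{ij}P_{ij}^{-1}P_{lj}\Bigr).
\]
Under \eqref{identification}, we have $k_{ij}P_{ij}^{-1}=y_{ij}$ and $P_{lj}=\partial_{lj}$. In each term of the determinant, the factors $k_{ij}$ have distinct indices $i$. Hence placing the shifts to the right of the $k_{ij}$ amounts to placing the $\partial_{lj}$ to the right of the $y_{ij}$.
\end{proof}

\subsection{The affine XXX chain}
Take fermions $\psi_j(x)=\sum_{r\in\Z}\psi_{j,r}x^r$ and $\psi_j^*(x)=\sum_{r\in\Z}\psi^*_{j,r}x^{-r}$, whose only nonzero anticommutators are $\{\psi_{j,r},\psi_{j,r}^*\}=1$. Take also a boson $\chi(x)=\sum_{r\ne0}\chi_rx^{-r}$ with $[\chi_r,\chi_{r'}]=\delta_{r,-r'}\,r/a$. Let $\mathfrak F$ be their Fock space, with the vacuum killed by $\psi_{j,r}$ for $r<0$, by $\psi_{j,r}^*$ for $r\ge0$, and by $\chi_r$ for $r>0$. The grading $\sd$ gives $\psi_{j,r}$, $\psi^*_{j,-r}$ and $\chi_{-r}$ the degree $r$. The currents
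\[
J_{jj'}(x)=\no{\psi_j^*(x)\psi_{j'}(x)}+\delta_{jj'}\chi(x)
\]
define an action of $\widehat\gl_m$ with the form $\operatorname{tr}(AB)+a^{-1}\operatorname{tr}A\operatorname{tr}B$. It has level one on $\widehat{\mathfrak{sl}}_m$. Let $h_j$ be the constant term of $J_{jj}(x)$, and let $\mathfrak F_\mu$ be the eigenspace of $\sum_jh_j$ with eigenvalue $\mu$.

The $i$-th site of the chain is the loop module of functions of $x_i$ with values in $S^a\C^m$. Its Lax operator is
\[
\mathsf L_i(u)=u+D_i+\sum_{j,j'}J_{j'j}(x_i)\,y_{ij}\partial_{ij'}.
\]
This is the affine analog of the XXX Lax operator $u+\sum e_{j'j}\otimes e_{jj'}$. For $a=1$, it is a matrix Miura operator. For the interpretation of Miura operators as $R$-matrices, see \cite{P,IJZ}. The transfer matrices are
\[
\mathfrak T_\mu(u)=(p)_\infty\Tr_{\mathfrak F_\mu}\Bigl(p^{\sd}\prod_jz_j^{h_j}\cdot\mathsf L_1(u)\cdots\mathsf L_n(u)\Bigr),\qquad|px_1|<|x_n|<\dots<|x_1|.
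\]

\subsection{The duality}

\begin{thm}\label{main3}
On functions of $x$ with values in $S[a,b]$, we have
\[
V(x)^{-a}\,\mathfrak D(z,u)\,V(x)^a=\sum_{\mu\in\Z}(-z)^{-\mu}\,\mathfrak T_\mu(u).
\]
In particular, the transfer matrices of the affine XXX chain commute, and the algebra they generate is conjugate to the Bethe algebra of the elliptic Gaudin model.
\end{thm}

\begin{proof}
The right side is $(p)_\infty$ times the trace over $\mathfrak F$ with the weight $p^{\sd}\prod_j(-\zeta_j)^{-h_j}$. The trace of the weight itself is $(p)_\infty^{-1}\prod_j\theta(\zeta_j)$. So the right side equals $\prod_j\theta(\zeta_j)\,\mathbb E\bigl(\mathsf L_1(u)\cdots\mathsf L_n(u)\bigr)$, where $\mathbb E$ is the normalized trace. The variables $x_i$ and $y_{ij}$ occur only in $\mathsf L_i$, and $\sum_jy_{ij}\partial_{ij}=a$. Hence this expectation is $\sum_{I\subset\{1,\dots,n\}}\mathsf A_I\mathsf B_I$, where
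\[
\mathsf A_I=\mathbb E\prod_{i\in I}\sum_{j,j'}\no{\psi_{j'}^*(x_i)\psi_j(x_i)}\,y_{ij}\partial_{ij'},\qquad
\mathsf B_I=\mathbb E\prod_{i\notin I}\bigl(u+D_i+a\chi(x_i)\bigr).
\]

We have $\mathbb E(\psi_{j,r}^*\psi_{j,r})=(1-\zeta_jp^r)^{-1}$. Recall Kronecker's formula
\[
\sum_{r\in\Z}\frac{x^r}{1-\zeta p^r}=\frac{(p)_\infty^2\,\theta(\zeta x)}{\theta(\zeta)\,\theta(x)},\qquad|p|<|x|<1.
\]
Near $x=1$, its right side is $(1-x)^{-1}-\eta(\zeta)+O(1-x)$. It follows that both $\mathbb E(\psi_j^*(x_l)\psi_j(x_i))$ and $-\mathbb E(\psi_j(x_i)\psi_j^*(x_l))$ equal $\Phi_{il}(\zeta_j)$ in their domains of convergence, and that $\mathbb E\,\no{\psi_j^*(x_i)\psi_j(x_i)}=\Phi_{ii}(\zeta_j)$. By Wick's theorem,
\[
\mathbb E\prod_{i\in I}\no{\psi_{j'_i}^*(x_i)\psi_{j_i}(x_i)}=\det\bigl(\delta_{j_i,j'_l}\,\Phi_{il}(\zeta_{j_i})\bigr)_{i,l\in I}.
\]
Multiply by $\prod_{i\in I}y_{ij_i}\partial_{ij'_i}$, which is already normally ordered, and sum over the indices. We get
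\begin{equation}\label{AI}
\mathsf A_I=\no{\det\Bigl(\sum_j\Phi_{il}(\zeta_j)\,y_{ij}\partial_{lj}\Bigr)_{i,l\in I}}.
\end{equation}

For $i<l$, we have
\[
a^2\,\mathbb E\bigl(\chi(x_i)\chi(x_l)\bigr)=a\sum_{r\ne0}\frac{r\,(x_l/x_i)^r}{1-p^r}=a\,D_iD_l\log V .
\]
Introduce commuting variables $\varepsilon_i$ with $\varepsilon_i^2=0$. By Wick's theorem, $\mathsf B_IF$ is the coefficient of $\prod_{i\notin I}\varepsilon_i$ in
\[
\exp\Bigl(u\sum_i\varepsilon_i+a\sum_{i<l}\varepsilon_i\varepsilon_l\,D_iD_l\log V\Bigr)F(xe^\varepsilon),\qquad xe^\varepsilon=(x_1e^{\varepsilon_1},\dots,x_ne^{\varepsilon_n}).
\]
Since $\log V$ is a sum of functions of two variables,
\[
\log V(xe^\varepsilon)=\log V(x)+\sum_i\varepsilon_i\eta_i+\sum_{i<l}\varepsilon_i\varepsilon_l\,D_iD_l\log V .
\]
So the previous expression equals $V(x)^{-a}\exp\bigl(\sum_i\varepsilon_i(u-a\eta_i)\bigr)(V^aF)(xe^\varepsilon)$, and therefore
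\begin{equation}\label{BI}
\mathsf B_I=V^{-a}\ \no{\prod_{i\notin I}(u+D_i-a\eta_i)}\ V^a .
\end{equation}
The operator $\mathsf A_I$ commutes with $V$. By \eqref{AI} and \eqref{BI}, the sum $\sum_I\mathsf A_I\mathsf B_I$ is the expansion of $V^{-a}\,\no{\det(u+M(z))}\,V^a$ in principal minors.
\end{proof}

\begin{rem}
For one site, the sum over pairings in this proof is the known formula for the elliptic Calogero--Moser Hamiltonians, see \cite{OS,GR}. In the limit $p=0$, $x_{i+1}/x_i\to0$, the auxiliary space reduces to an exterior algebra on $m$ generators, and $\mathsf L_i(u)$ becomes the Lax operator of the Yangian of $\glm$. At the same time, $M(z)$ becomes a trigonometric Gaudin matrix. This is the pair of models considered in \cite{FRU}.
\end{rem}

\end{document}
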